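\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ba}{\bar a}
\newcommand{\bb}{\bar b}
\newcommand{\bc}{\bar c}
\newcommand{\bd}{\bar d}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}

\title[Generic automorphisms of probability algebras]{Generic automorphisms of probability algebras:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berenstein and Henson proved that the generic probability algebras with
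an automorphism are the aperiodic ones. Their theory is complete,
eliminates quantifiers and is stable, with built-in canonical bases and
with conditional independence as its independence relation. We give a
short proof of all of this. The main step copies a finite subalgebra of
an extension into the given algebra by one explicit formula. Rokhlin's
lemma and conjugacy theorems are not used, and no model theory of
probability algebras is assumed.
\end{abstract}

\maketitle

\section{Introduction}

A probability algebra with an automorphism is called generic, or
existentially closed, if every finite configuration of events that
occurs over it in an extension already occurs in it approximately.
Berenstein and Henson \cite{BH} found that this condition from model
theory is a familiar one from ergodic theory. They showed that the
generic structures are axiomatized by a set $T_A$ of positive sentences,
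and that the separable ones are the measure algebras of the aperiodic
transformations of $[0,1]$. They also showed that $T_A$ is complete, has
quantifier elimination, is stable and has built-in canonical bases, and
they identified non-dividing with conditional independence of the
generated invariant algebras. Our purpose is to give a simpler proof of
this theorem. Its parts are stated below as \ref{generic},
\ref{separable}, \ref{qe}, \ref{stable} and \ref{cb}.

The argument of \cite{BH} represents separable models on Lebesgue
spaces, approximates the transformations by cycles using Rokhlin's
lemma, conjugates the cycles, and passes to ultrapowers. It also relies
on Ben Yaacov's model theory of probability algebras \cite{BY} and on the
axiomatic characterization of non-dividing. An account in continuous
logic appears in \cite[Section 18]{BBHU}. Later proofs were designed for
more general settings. Giraud \cite{Gi} treats hyperfinite actions
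through an approximate conjugacy theorem with parameters. Scielzo
\cite{Sc} treats $L_p$ lattices through a non-singular Rokhlin lemma.
Berenstein, Henson and Ibarluc\'ia \cite{BHI} treat free groups using
superstability and the definability of independence. Goldbring, Seward
and Tucker-Drob \cite{GST} characterize the generic actions of treeable
groups by weak containment and cocycles.

The simplification comes from asking for less than a conjugacy. To show
that $M$ is existentially closed in $N$, it is enough to embed a
\emph{finite} subalgebra of $N$ in $M$, fixing its events that lie in $M$
and almost respecting the automorphism $\tau$. If we ignore $\tau$, such
an embedding $\phi$ is obtained by cutting up finitely many events. We
then patch together the maps $\tau^i\phi\tau^{-i}$ along a partition
$e_0,\dots,e_m$ with $e_{i+1}\subseteq\tau e_i$, and the result respects
$\tau$ outside $e_0$. The $e_i$ need not have equal measures, so any
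maximal event with many disjoint translates supplies the partition.
There is no periodic approximation and no isomorphism theorem in this
argument, and it applies directly to nonseparable algebras.

The individual devices have precedents. The maximal event is the opening
step of the usual proof of Rokhlin's lemma \cite{Ha2}, and copying along
a tower is standard in Ornstein theory \cite{Sh}. The closest statement
to our Lemma \ref{copy} is Giraud's conjugacy theorem just mentioned. The
closest formula is one that Ben Yaacov and Berenstein
\cite[Section 2]{BYB} use on an exact tower to perturb an automorphism,
in a setting where model completeness is already known. Amalgamation by
relatively independent joinings is used as in \cite{BH}. The description
of types and canonical bases by conditional probabilities goes back to
\cite{BY}, and canonical bases in Hilbert spaces are recovered by
averaging in \cite[Section 1]{BYB}. We prove what we need of each of
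these.

In section two we give the three constructions on which the proof rests.
In section three we deduce the axiomatization and quantifier elimination.
Section four derives the statements about independence from the law of
large numbers.

\section{Probability algebras and free automorphisms}

A \emph{probability algebra} is the algebra of events of a probability
space, modulo null sets, with its measure $P$ and the metric
$\rho(x,y)=P(x\triangle y)$. Equivalently, it is a Boolean algebra with a
strictly positive, finitely additive probability for which $\rho$ is
complete. Every family of events has a supremum. In an atomless algebra,
an event can be cut into finitely many pieces with any prescribed
measures of the right sum. We write $\P(x|C)$ for the conditional
probability of $x$ given a closed subalgebra $C$, and we let
automorphisms act on $L^1$ in the usual way.

A \emph{system} is a probability algebra with a measure preserving
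automorphism, always denoted by $\tau$. For systems, $M\subseteq N$ means
that $M$ is a subalgebra of $N$ with the same $P$ and $\tau$. An
\emph{embedding of algebras} is a measure preserving Boolean
homomorphism; it need not commute with $\tau$.

\begin{defi}
A system is \emph{free} if, for each $n\geq1$, every nonzero event
contains a nonzero event $y$ with $y\cap\tau^ny=0$.
\end{defi}

Note that an event of the form $z\setminus\tau^nz$ is disjoint from its
image under $\tau^n$, and hence so is every event that it contains.

\begin{lema}\label{markers}
Let $M$ be free and $\epsilon>0$. Then $M$ is atomless, and there is a
partition $e_0,\dots,e_m$ of $1$ in $M$ with $P(e_0)\leq\epsilon$ and
$e_{i+1}\subseteq\tau e_i$ for $i<m$.
\end{lema}

\begin{proof}
Fix $n\geq1/\epsilon$. Call $y$ \emph{sparse} if $y\cap\tau^iy=0$ for
$0<i<n$; then $P(y)\leq1/n$. Applying freeness $n-1$ times, we see that
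every nonzero event contains a nonzero sparse one. As $n$ can be
arbitrarily large, $M$ is atomless.

The supremum of a chain of sparse events is sparse, so there is a maximal
sparse event $e$. The events $\tau^ie$ with $|i|<n$ cover $1$, since
otherwise a nonzero sparse event disjoint from all of them could be added
to $e$. Hence $e,\tau e,\dots,\tau^me$ cover $1$, where $m=2n-2$. Put
$e_i=\tau^ie\setminus\bigcup_{0\leq j<i}\tau^je$. Then $e_0=e$ and
$e_{i+1}=(\tau e_i)\setminus e$.
\end{proof}

The next lemma is the main step.

\begin{lema}\label{copy}
Let $M\subseteq N$ be systems with $M$ free, let $F\subseteq N$ be a
finite subalgebra and let $\epsilon>0$. There is an embedding of algebras
$\psi\colon F\to M$ which fixes $F\cap M$ pointwise and satisfies
$\rho(\psi\tau x,\tau\psi x)\leq\epsilon$ whenever $x,\tau x\in F$.
\end{lema}

\begin{proof}
Take $e_0,\dots,e_m\in M$ from Lemma \ref{markers}. Let $G\subseteq N$ be
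the finite subalgebra generated by $\tau^{-i}F$ and $\tau^{-i}e_i$ for
$0\leq i\leq m$. Each atom of $G\cap M$ is a disjoint union of atoms of
$G$; cut it, inside $M$, into pieces of the same measures. This defines
an embedding of algebras $\phi\colon G\to M$ fixing $G\cap M$ pointwise.
The embedding $\phi_i=\tau^i\phi\tau^{-i}\colon\tau^iG\to M$ is then
defined on $F\cup\{e_i\}$, and it fixes $e_i$ and every element of
$F\cap M$. For $x\in F$ put
\[
 \psi(x)=\bigcup_{i=0}^m\bigl(e_i\cap\phi_i(x)\bigr).
\]
Since the $e_i$ partition $1$, this is a Boolean homomorphism fixing
$F\cap M$ pointwise, and
$P(\psi(x))=\sum_iP(\phi_i(e_i\cap x))=P(x)$.

Suppose that $x,\tau x\in F$ and $i<m$. On $e_{i+1}$, the event
$\psi(\tau x)$ agrees with $\phi_{i+1}(\tau x)=\tau\phi_i(x)$. So does
$\tau\psi(x)$, because $\psi(x)$ agrees with $\phi_i(x)$ on $e_i$ and
$e_{i+1}\subseteq\tau e_i$. Thus $\psi(\tau x)$ and $\tau\psi(x)$ differ
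only inside $e_0$.
\end{proof}

The last construction is the classical relatively independent joining
\cite[Chapter 6]{Gl}.

\begin{lema}\label{amalgam}
Let $C\subseteq M$ and $C\subseteq N$ be systems. There is a system
containing copies of $M$ and $N$, identified along $C$, in which
\[
 P(x\cap y)=\int\P(x|C)\,\P(y|C)\,dP\qquad(x\in M,\ y\in N).
\]
\end{lema}

\begin{proof}
The integral is nonnegative and additive in each of $x$ and $y$. It
therefore defines a finitely additive probability on the Boolean algebra
of finite unions of formal rectangles $x\times y$, with the given
measures as marginals. This probability is invariant under
$\tau\times\tau$, since $\P(\tau x|C)=\tau\P(x|C)$ and likewise for $y$.
For $z\in C$ the rectangles $z\times z^c$ and $z^c\times z$ are null, so
$z\times1$ and $1\times z$ differ by a null element. Divide out the null
elements and take the metric completion.
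\end{proof}

\section{Generic systems and quantifier elimination}

We regard systems as metric structures in the language consisting of the
Boolean operations, $P$ and $\tau$. The reader may use either positive
formulas with the approximate semantics \cite{HI}, as in \cite{BH}, or
continuous logic \cite{BBHU}. Let $T_\tau$ be the theory of atomless
systems. The theory $T_A$ of \cite{BH} adds, for all $n\geq1$ and
rational $\epsilon>0$, the positive sentence
\begin{equation}\label{axiom}
 \exists b\ \bigl(P(b\cap\tau^nb)\leq\epsilon\ \wedge\
 |P(b)-1/2|\leq\epsilon\bigr).
\end{equation}

Tuples are finite. A \emph{term} $t(\bar x)$ is a Boolean combination of
expressions $\tau^ix_j$ with $i\in\Z$. Negative powers are harmless, since
applying a power of $\tau$ to a term does not change its measure. The
quantifier free type of $\ba$ amounts to the list of numbers $P(t(\ba))$.
We write $\gen{C}$ for the smallest closed subalgebra containing
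$\tau^iC$ for all $i\in\Z$. The values of terms on $C$ are dense in it.

\begin{defi}
A model $M$ of $T_\tau$ is \emph{existentially closed} if, for every
system $N\supseteq M$, tuples $\ba$ in $M$ and $\bc$ in $N$, finite set of
terms and $\epsilon>0$, there is $\bc'$ in $M$ with
$|P(t(\ba,\bc'))-P(t(\ba,\bc))|<\epsilon$ for each of these terms $t$.
\end{defi}

Such an $N$ is automatically a model of $T_\tau$, because $1$ has finite
partitions in $M$ into arbitrarily small events.

\begin{theo}\label{generic}
Every system extends to a model of $T_A$. For $M\models T_\tau$ the
following are equivalent:
\begin{enumerate}
\item $M\models T_A$;
\item $M$ is free;
\item $M$ is existentially closed.
\end{enumerate}
\end{theo}

\begin{proof}
Consider $\prod_{n\geq1}\Z/2n\Z$ with Haar measure and translation by
$(1,1,\dots)$. This system is atomless. The event that the $n$th
coordinate lies in $\{0,\dots,n-1\}$ satisfies \eqref{axiom} with
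$\epsilon=0$. Amalgamating any system with this one over $\{0,1\}$ gives
an extension which is a model of $T_A$. This proves the first assertion.
It also proves (3)$\Rightarrow$(1), since the axioms \eqref{axiom} are
existential.

(1)$\Rightarrow$(2). Given $n$ and $x\neq0$, take $b$ as in
\eqref{axiom} with $4\epsilon<P(x)$. Then
$P(b\triangle\tau^nb)=2P(b)-2P(b\cap\tau^nb)\geq1-4\epsilon$. So $x$ meets
$b\setminus\tau^nb$ or $b^c\setminus\tau^nb^c$, and the intersection is
the required $y$.

(2)$\Rightarrow$(3). Let $N$, $\ba$, $\bc$ and finitely many terms be
given. We may assume that the terms involve only the powers $\tau^j$ with
$0\leq j\leq k$. Let $F$ be the algebra generated by the corresponding
translates of $\ba$ and $\bc$. Take $\psi$ from Lemma \ref{copy}, with
error $\delta$, and put $\bc'=\psi(\bc)$. The map $\psi$ fixes the
translates of $\ba$ just listed. By induction,
$\rho(\psi\tau^jc,\tau^j\psi c)\leq j\delta$ for $j\leq k$ and each entry
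$c$ of $\bc$. If $\bc$ has length $\ell$, it follows that
$t(\ba,\bc')$ is within $\ell k^2\delta$ of $\psi(t(\ba,\bc))$, whose
measure is $P(t(\ba,\bc))$. Now take $\delta$ small.
\end{proof}

Point maps enter only in the next statement. We use two classical facts:
every separable atomless probability algebra is isomorphic to that of
$[0,1]$ \cite[\S41]{Ha1}, and every automorphism of the latter is induced
by an invertible measure preserving transformation
\cite[Theorem 2.2]{Wal}. Such a transformation is \emph{aperiodic} if its
periodic points form a null set.

\begin{coro}\label{separable}
Up to isomorphism, the separable existentially closed models of $T_\tau$
are the systems induced by aperiodic transformations of $[0,1]$.
\end{coro}

\begin{proof}
It remains to check that a transformation $S$ induces a free system if
and only if it is aperiodic. If $S^n$ fixes a set of positive measure
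pointwise, freeness fails on that set. If $S$ is aperiodic, then for each
$n$ the countably many sets $J\setminus S^nJ$, with $J$ a rational
interval, cover almost every point. Every nonzero event meets one of
them, which gives freeness.
\end{proof}

\begin{rema}\label{realize}
Suppose that $M\models T_A$ is $\kappa$-saturated and that $D\subseteq M$
has size less than $\kappa$. By Theorem \ref{generic} and saturation, the
quantifier free type over $D$ of any tuple in any extension of $M$ is
realized in $M$.
\end{rema}

\begin{theo}\label{qe}
$T_A$ is complete and has quantifier elimination. In particular, it is
the model companion of $T_\tau$.
\end{theo}

\begin{proof}
We use the standard back-and-forth test. Let $M,N\models T_A$ be
$\aleph_1$-saturated, and let $\ba$ in $M$ and $\bb$ in $N$ have the same
quantifier free type. For quantifier elimination it suffices to find, for
each $c\in N$, some $c'\in M$ such that $\ba c'$ and $\bb c$ have the same
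quantifier free type. Completeness then follows as well, because the
empty tuples of any two systems have the same quantifier free type.

The map $t(\ba)\mapsto t(\bb)$ is well defined and isometric, so it
extends to an isomorphism of systems $\gen{\ba}\to\gen{\bb}$. Amalgamate
$M$ and $N$ along it by Lemma \ref{amalgam}. Now $c$ lies in an extension
of $M$ in which $\ba=\bb$, and Remark \ref{realize} provides $c'$.
\end{proof}

\section{Independence and canonical bases}

Fix a $\kappa$-saturated, strongly $\kappa$-homogeneous model $\U$ of
$T_A$, with $\kappa$ uncountable. Parameter sets are \emph{small}, that
is, they have a dense subset of size less than $\kappa$. We write
$\ba\equiv_C\bb$ for equality of types over $C$, and $\P_C$ and $\E_C$ for
conditional probability and expectation given $\gen{C}$.

\begin{defi}
We write $\ba\perp_CD$ if $\P_C(x\cap y)=\P_C(x)\P_C(y)$ for all
$x\in\gen{\ba}$ and $y\in\gen{D}$.
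\end{defi}

This is ordinary conditional independence. As usual, it is equivalent to
$\P_{CD}(x)=\P_C(x)$ for all $x\in\gen{\ba}$. In both formulations it is
enough to test values of terms.

\begin{lema}\label{types}
Let $\ba,\bb$ be tuples and let $C,D$ be small.
\begin{enumerate}
\item $\ba\equiv_C\bb$ if and only if $\P_C(t(\ba))=\P_C(t(\bb))$ for all
terms $t$.
\item There is $\ba'\equiv_C\ba$ with $\ba'\perp_CD$, and its type over
$CD$ is unique.
\end{enumerate}
\end{lema}

\begin{proof}
(1) A term in $\ba$ and parameters from $C$ is a disjoint union of events
$t(\ba)\cap z$, where $z$ is the value of a term on $C$. These $z$ are
dense in $\gen{C}$, and $P(t(\ba)\cap z)=\int_z\P_C(t(\ba))\,dP$. Apply
quantifier elimination.

(2) The two conditions on $\ba'$ say together that
$\P_{CD}(t(\ba'))=\P_C(t(\ba))$ for all $t$, so uniqueness follows from
(1). For existence, amalgamate $\U$ with a second copy of itself over
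$\gen{C}$, and let $\ba^*$ be the second copy of $\ba$. For $z\in\U$,
\[
 P(t(\ba^*)\cap z)=\int\P_C(t(\ba))\,\P_C(z)\,dP=\int_z\P_C(t(\ba))\,dP.
\]
By Remark \ref{realize}, some $\ba'$ in $\U$ has the same quantifier free
type over $CD$ as $\ba^*$.
\end{proof}

Call a sequence $I=(\ba_i)$ \emph{i.i.d.\ over $C$} if
$\ba_i\equiv_C\ba_0$ and $\ba_i\perp_C\ba_{<i}$ for all $i$. By Lemma
\ref{types}(2), every tuple begins such a sequence. Successive
conditioning gives
\[
 \P_C\bigl(t_1(\ba_{i_1})\cap\dots\cap t_k(\ba_{i_k})\bigr)
 =\prod_{j=1}^k\P_C(t_j(\ba_0))\qquad(i_1<\dots<i_k),
\]
so $I$ is indiscernible over $C$ by Lemma \ref{types}(1). The functions
$\chi_{t(\ba_i)}-\P_C(t(\ba_0))$ are pairwise orthogonal and bounded by
$1$, whence
\begin{equation}\label{lln}
 A_n^t(I):=\frac1n\sum_{i<n}\chi_{t(\ba_i)}\longrightarrow\P_C(t(\ba_0))
 \quad\text{in }L^2.
\end{equation}

Recall that $\tp(\ba/C\bd)$ \emph{does not divide over $C$} if, for every
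$C$-indiscernible sequence $(\bd_i)_{i<\omega}$ with $\bd_0=\bd$, there is
$\ba'$ such that $\ba'\bd_i\equiv_C\ba\bd$ for all $i$. For
$\tp(\ba/CD)$ one requires this of every tuple $\bd$ from $D$. The set
$\dcl(C)$ consists of the events fixed by all automorphisms of $\U$ that
fix $C$ pointwise.

\begin{theo}\label{stable}
$T_A$ is stable, and $\dcl(C)=\gen{C}$ for every small $C$. The type
$\tp(\ba/CD)$ does not divide over $C$ if and only if $\ba\perp_CD$. All
types over small sets are stationary.
\end{theo}

\begin{proof}
By Lemma \ref{types}(1), a type over $C$ is determined by countably many
elements of $L^1(\gen{C})$. So there are at most
$(|C|+\aleph_0)^{\aleph_0}$ types over $C$, and $T_A$ is stable.

Clearly $\gen{C}\subseteq\dcl(C)$. If $x\in\dcl(C)$, then by homogeneity
an i.i.d.\ sequence over $C$ beginning with $x$ is constant. Now
\eqref{lln} gives $\chi_x=\P_C(x)$, so $x\in\gen{C}$.

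For the assertion about dividing we may take $D$ to be a tuple $\bd$. By
Lemma \ref{types}(1), the condition $\ba'\bd_i\equiv_C\ba\bd$ means that
\begin{equation}\label{same}
 \P_C\bigl(s(\ba')\cap t(\bd_i)\bigr)=\P_C\bigl(s(\ba)\cap t(\bd)\bigr)
 \quad\text{for all terms }s,t.
\end{equation}
Suppose that $\ba\perp_C\bd$. Given a $C$-indiscernible sequence
$(\bd_i)$ beginning with $\bd$, choose $\ba'\equiv_C\ba$ with
$\ba'\perp_C\{\bd_i:i<\omega\}$. Both sides of \eqref{same} then equal
$\P_C(s(\ba))\P_C(t(\bd))$.

Conversely, suppose that $\tp(\ba/C\bd)$ does not divide over $C$. Take
$I=(\bd_i)$ i.i.d.\ over $C$ with $\bd_0=\bd$, and $\ba'$ satisfying
\eqref{same} for all $i$. Averaging over $i<n$ and using \eqref{lln}, we
get
\[
 \P_C\bigl(s(\ba)\cap t(\bd)\bigr)=\E_C\bigl(\chi_{s(\ba')}A_n^t(I)\bigr)
 \longrightarrow\P_C(s(\ba'))\,\P_C(t(\bd)).
\]
Since $\ba'\equiv_C\ba$, this gives $\ba\perp_C\bd$. Stationarity is now
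the uniqueness in Lemma \ref{types}(2).
\end{proof}

\begin{rema}
The same count gives the $\omega$-stability with respect to the minimal
uniform structure that is proved in \cite{BH}. For countable $C$, Lemma
\ref{types}(1) identifies the types over $C$ with a subset of the
separable metrizable space $L^1(\gen{C})^{\omega}$. If a term
$s(\bar x,\bar y)$ is the disjoint union of the terms
$t_k(\bar x)\cap r_k(\bar y)$, then for all $\bc$ in $C$,
\[
 |P(s(\ba,\bc))-P(s(\bb,\bc))|\leq\sum_k\|\P_C(t_k(\ba))-\P_C(t_k(\bb))\|_1.
\]
By quantifier elimination, a countable dense set of types therefore
approximates every type on any finite set of formulas, uniformly in the
parameters from $C$.
\end{rema}

By Theorem \ref{stable}, the Morley sequences over $C$ are the i.i.d.\
sequences over $C$. Indiscernible sequences $I,J$ are \emph{parallel} if
there is an infinite sequence $K$ such that the concatenations $IK$ and
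$JK$ are indiscernible. The \emph{parallelism class} of $I$ is its class
under the equivalence relation that this generates. (In a stable theory
parallelism is already transitive, but we do not need this.)

\begin{defi}[\cite{BH}]
Let $I=(\ba_i)_{i<\omega}$ be a Morley sequence in $\tp(\ba/C)$. A small
set $B\subseteq\U$ is a \emph{built-in canonical base} for this type if
the automorphisms of $\U$ that fix $B$ pointwise are exactly those that
preserve the parallelism class of $I$.
\end{defi}

\begin{theo}\label{cb}
The smallest closed subalgebra $B$ that makes all the functions
$f_t=\P_C(t(\ba))$ measurable is a built-in canonical base for
$\tp(\ba/C)$.
\end{theo}

\begin{proof}
The algebra $B$ is separable and contained in $\gen{C}$. Since
$\tau^{\pm1}f_t=f_{\tau^{\pm1}t}$, we have $\gen{B}=B$. An automorphism
$\Psi$ of $\U$ fixes $B$ pointwise if and only if it fixes every $f_t$.
Let $I=(\ba_i)_{i<\omega}$ be a Morley sequence in $\tp(\ba/C)$.

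Suppose that $\Psi$ fixes $B$ pointwise. From
$\P_{C\ba_{<i}}(t(\ba_i))=f_t$ we get $\P_{B\ba_{<i}}(t(\ba_i))=f_t$. So
$I$ is an i.i.d.\ sequence of realizations of $\tp(\ba/B)$ over $B$, and
hence so is $\Psi I$. By Lemma \ref{types}(2), choose $K=(\bc_j)_{j<\omega}$
with $\bc_j\equiv_B\ba$ and $\bc_j\perp_BI\cup\Psi I\cup\bc_{<j}$. Both
$IK$ and $(\Psi I)K$ are i.i.d.\ over $B$, hence indiscernible. Thus
$\Psi I$ is parallel to $I$, and $\Psi$ preserves the class of $I$.

For the converse, let $J=(\bb_i)$ and $K=(\bc_i)$ be any sequences with
$JK$ indiscernible. The number $P(t(\bar u)\cap t(\bar v))$ is the same
for all $\bar u,\bar v$ in distinct positions of $JK$. So the functions
$\chi_{t(\bb_i)}-\chi_{t(\bc_i)}$ are pairwise orthogonal, and
$\|A_n^t(J)-A_n^t(K)\|_2\leq n^{-1/2}$. By \eqref{lln}, it follows that
$A_n^t(J)\to f_t$ for every $J$ in the parallelism class of $I$. If $\Psi$
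preserves this class, then
$\Psi f_t=\lim_nA_n^t(\Psi I)=f_t$ for every $t$.
\end{proof}

\end{document}
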